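\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cod}{cod}

\title{The optimal improvement of the Caro--Wei bound\\ for graphs with polynomial clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every positive integer $k$, a graph with maximum degree at most $\Delta$ and clique number at most $\Delta^{1/k}/(\log\Delta)^{25k}$ has fractional chromatic number at most $(1+o(1))\Delta/(k+1)$. By Brada\v{c}'s lower bound on Ramsey numbers, both the constant $k+1$ and the exponent $1/k$ are optimal. This result yields a degree-sequence bound that improves the Caro--Wei Theorem by a factor of $k+1$. In particular, for $0<c<1$, every $n$-vertex graph with average degree at most $d$ and clique number at most $d^c$ has an independent set of size $(\lceil 1/c\rceil-o(1))n/d$, and this is best possible whenever $1/c$ is not an integer. These results settle the fractional version of a problem of Bonamy, Kelly, Nelson, and Postle. Passing to complements, we determine up to logarithmic factors how large an independent set a $K_{r+1}$-free graph must contain when it misses a constant multiple of the number of edges missed by the Tur\'an graph.
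\end{abstract}

\section{Introduction}

Tur\'an's Theorem~\cite{T41} implies that an $n$-vertex graph $G$ of average degree $d$ has independence number $\alpha(G)\ge n/(d+1)$. Caro~\cite{C79} and Wei~\cite{W81} strengthened this to $\alpha(G)\ge\sum_{v}1/(d(v)+1)$. Both bounds are attained by disjoint unions of equal cliques, and it is a long-standing problem to determine how much they improve as the clique number $\omega(G)$ decreases. Kelly and Postle~\cite{KP24a} showed that $d(v)+1$ can be replaced by $d(v)+1/2$ when fewer than half of the vertices of each clique are simplicial. When $\omega(G)$ is much smaller than the maximum degree, one gains a factor of two, by a theorem of Fajtlowicz~\cite{F78}. When $\omega(G)$ is bounded, one gains a factor of order $\log d$, as conjectured by Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi~\cite{AEKS81} and recently proved in~\cite{OAI26}.

Between these extremes lies the range $\omega(G)\le d^c$ with $0<c<1$, where only a constant factor can be gained. The natural obstructions are Ramsey graphs. Let $r(s,m)$ be the least $N$ such that every $N$-vertex graph has an independent set of size $s$ or a clique of size $m$. Erd\H{o}s and Szekeres~\cite{ES35} proved that $r(s+1,m)=O(m^s)$, and Brada\v{c}~\cite[Theorem~1.1]{B26} recently proved that
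\begin{equation}\label{eq:bradac}
  r(s+1,m)=\Omega\bigl(m^s/(\log m)^{2s-2}\bigr)\quad\text{for every fixed } s\ge2 .
\end{equation}
Hence for fixed $s\ge1$ and every large integer $d$ there is a graph $F_{s,d}$ with
\begin{equation}\label{eq:F}
  |V(F_{s,d})|=d+1,\qquad \alpha(F_{s,d})\le s,\qquad \omega(F_{s,d})\le d^{1/s}(\log d)^2
\end{equation}
(for $s=1$ take $K_{d+1}$). Disjoint unions of copies of $F_{s,d}$ beat Tur\'an's bound by a factor of at most $s$. In this paper we show that these examples are asymptotically extremal, so the best factor in the polynomial range is an integer.

Throughout, $k$ is a fixed positive integer, $\eps\in(0,1)$ is fixed, and ``sufficiently large'' means large in terms of $k$ and $\eps$ only. Logarithms are natural. We write
\[
  g_k(x)=\frac{x^{1/k}}{(\log x)^{25k}} .
\]

\subsection{Tur\'an stability}

The Tur\'an graph with $r$ parts misses about $n^2/(2r)$ edges and has independent sets of size about $n/r$. Stability theorems, such as the local stability theorem of~\cite{KP24a}, describe $K_{r+1}$-free graphs that miss only slightly more edges. Our first result describes what remains of these independent sets when the number of missing edges is multiplied by a constant.

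\begin{theorem}\label{thm:turan}
Let $n/r$ be sufficiently large. Every $K_{r+1}$-free graph on $n$ vertices with at least
\[
  \left(1-\frac{k+1-\eps}{r}\right)\frac{n^2}{2}
\]
edges has an independent set of size at least $(n/r)^{1/k}/(\log(n/r))^{26k}$.
\end{theorem}

To see that this is sharp, suppose that $s$ divides $r$ and $r$ divides $n$, and take the join of $r/s$ copies of the complement of $F_{s,sn/r-1}$. This graph is $K_{r+1}$-free, has at least $(1-s/r)n^2/2$ edges, and has independence number at most $(n/r)^{1/s+o(1)}$. The case $s=k$ shows that the exponent $1/k$ cannot be increased, and the case $s=k+1$ shows that $\eps$ cannot be removed. For bounded $r$, statements of this kind belong to Ramsey--Tur\'an theory; see Balogh, Hu, and Simonovits~\cite{BHS15}. In Theorem~\ref{thm:turan}, $r$ may be arbitrarily large compared with $n/r$.

\subsection{Improving the Caro--Wei bound}

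Theorem~\ref{thm:turan} follows from the next result, which is a degree-sequence bound.

\begin{theorem}\label{thm:cw}
Let $D$ be sufficiently large. Every graph $G$ with $\omega(G)\le g_k(D)$ satisfies
\[
  \alpha(G)\ge(1-\eps)\sum_{v\in V(G)}\frac{k+1}{d(v)+D}.
\]
\end{theorem}

For $k=1$ a sharper bound is known: Abiad, Kumar, and Pragada~\cite{AKP26} proved a degree-sequence form of Fajtlowicz's bound $\alpha(G)\ge 2n/(\Delta+\omega(G)+1)$, where $\Delta$ is the maximum degree. The cases $k\ge2$ determine the constant in the whole polynomial range, apart from the points at which it jumps.

\begin{corollary}\label{cor:staircase}
Fix $0<c<1$. Every $n$-vertex graph $G$ with average degree at most $d$ and $\omega(G)\le d^c$ satisfies
\[
  \alpha(G)\ge\bigl(\lceil 1/c\rceil-o(1)\bigr)\frac nd\qquad\text{as } d\to\infty .
\]
If $1/c$ is not an integer, then the constant $\lceil1/c\rceil$ is best possible.
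\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:staircase} and Theorem~\ref{thm:turan} assuming Theorem~\ref{thm:cw}]
By convexity, if $G$ satisfies the hypothesis of Theorem~\ref{thm:cw} and has $n$ vertices and average degree at most $d$, then
\begin{equation}\label{eq:avg}
  \alpha(G)\ge(1-o(1))\frac{(k+1)n}{d+D}\qquad\text{as } D\to\infty .
\end{equation}
For the corollary, take $k=\lceil1/c\rceil-1$ and $D=d/\log d$. Since $c<1/k$, we have $d^c\le g_k(D)$ for large $d$, so~\eqref{eq:avg} gives the bound. If $1/c$ is not an integer, then $c>1/(k+1)$, and disjoint unions of copies of $F_{k+1,\lfloor d\rfloor}$ show that the bound is sharp.

For Theorem~\ref{thm:turan}, let $m=n/r$ and $D=\eps m/2$. The complement of the given graph has independence number at most $r$ and average degree at most $(k+1-\eps)m$. If its clique number is less than $m^{1/k}/(\log m)^{26k}$, which is at most $g_k(D)$, then~\eqref{eq:avg} gives $r\ge(1-o(1))(k+1)r/(k+1-\eps/2)$. This is false for large $m$.
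\end{proof}

The earlier bounds in this range gain a factor of order $1/\sqrt c$. They are due to Bansal, Gupta, and Guruganesh~\cite{BGG18} for the independence number, and to Bonamy, Kelly, Nelson, and Postle~\cite{BKNP22} and Davies, Kang, Pirot, and Sereni~\cite{DKPS20} for coloring. The recent bounds for $K_r$-free graphs gain a factor of order $(\log d)/r$ (see~\cite{DDMNS26}), so they give no improvement when $r$ is a power of $d$. Table~\ref{tab:factor} compares these results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Clique number & Factor gained & Reference\\
\hline
$o(\Delta)$ & $2$ & \cite{F78}\\
\hline
at most $\Delta^c$ & $\Omega(1/\sqrt c)$ & \cite{BGG18,BKNP22,DKPS20}\\
\hline
at most $\Delta^c$ & $\lceil 1/c\rceil$ & Corollary~\ref{cor:staircase}\\
\hline
less than $r$ & $\Omega((\log\Delta)/r)$ & \cite{OAI26,DDMNS26}\\
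\hline
\end{tabular}
\caption{Asymptotic improvements of the bound $\alpha(G)\ge n/(\Delta+1)$.}
\label{tab:factor}
\end{table}

\subsection{Coloring with a fraction of $\Delta$ colors}

Bonamy, Kelly, Nelson, and Postle~\cite{BKNP22} proved that if $G$ has large maximum degree $\Delta$ and $\omega(G)\le\Delta^{1/f(b)}$, where $f(b)=(72b)^2$, then its list chromatic number satisfies $\chi_\ell(G)\le\Delta/b$. They asked for the best possible function $f$. Kelly and Postle~\cite{KP24b} raised a related question for fractional coloring with local demands. We determine the threshold for the fractional chromatic number $\chi_f(G)$, the least $x$ such that some random independent set of $G$ contains each vertex with probability at least $1/x$.

\begin{theorem}\label{thm:frac}
Let $\Delta$ be sufficiently large. If $G$ has maximum degree at most $\Delta$ and $\omega(G)\le g_k(\Delta)$, then
\[
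  \chi_f(G)\le(1+\eps)\frac{\Delta}{k+1}.
\]
\end{theorem}

Thus for $b>1$ and large $\Delta$, the condition $\omega(G)\le\Delta^{1/f}$ forces $\chi_f(G)\le\Delta/b$ if $f>\lfloor b\rfloor$. It does not if $f<\lfloor b\rfloor$, as $F_{\lfloor b\rfloor,\Delta}$ shows. For the list chromatic number we obtain the same threshold provided that $G$ has at most $\exp(\Delta^{o(1)})$ vertices.

\begin{theorem}\label{thm:list}
Let $\Delta$ be sufficiently large. If $G$ is an $n$-vertex graph with maximum degree $\Delta$ and $\omega(G)\le\Delta^{1/k}/(\log n)^{30k}$, then $\chi_\ell(G)\le(1+\eps)\Delta/(k+1)$.
\end{theorem}

All of the results above follow from our main theorem, which colors almost every vertex and places no restriction on $n$.

\begin{theorem}\label{thm:main}
Let $\Delta$ be sufficiently large, and let $G$ be an $n$-vertex graph with maximum degree at most $\Delta$ and $\omega(G)\le g_k(\Delta)$. Suppose that every vertex $v$ has a list $L(v)$ of at least
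\[
  \left(1+\frac1{\log\Delta}\right)\frac{\Delta}{k+1}
\]
colors. Then all but at most $2n/\log\Delta$ vertices of $G$ can be properly colored from their lists.
\end{theorem}

We deduce Theorem~\ref{thm:frac} in Section~\ref{sec:proof}. The passage from there to degree sequences uses a quadratic program in the manner of Motzkin and Straus~\cite{MS65}, as does~\cite{AKP26}.

\begin{proof}[Proof of Theorem~\ref{thm:cw} assuming Theorem~\ref{thm:frac}]
Let $z$ be a nonnegative vector maximizing
\[
  P(z)=2\sum_v z_v-2\sum_{uv\in E(G)}z_uz_v-D\sum_v z_v^2 .
\]
Put $x_v=1/(d(v)+D)$. Since $2x_ux_v\le x_u^2+x_v^2$, we have $P(z)\ge P(x)\ge\sum_v x_v$. By optimality,
\[
  Dz_v+\sum_{u\in N(v)}z_u=1\quad\text{whenever } z_v>0 .
\]
Multiplying by $z_v$ and summing gives $P(z)=\sum_v z_v$. Hence $\sum_v z_v\ge\sum_v x_v$.

Let $\gamma=\eps/3$, and select each vertex $v$ independently with probability $(1-\gamma)Dz_v\le1$. Given that $v$ is selected, its number of selected neighbors has mean at most $(1-\gamma)D$ and variance at most $D$. By Chebyshev's inequality, this number exceeds $D$ with probability at most $1/(\gamma^2D)\le\gamma$. Discarding the vertices for which it does, we find an induced subgraph $G'$ with maximum degree at most $D$ and at least $(1-\gamma)^2D\sum_v x_v$ vertices. By Theorem~\ref{thm:frac} with $\gamma$ in place of $\eps$,
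\[
  \alpha(G)\ge\frac{|V(G')|}{\chi_f(G')}\ge\frac{(1-\gamma)^2}{1+\gamma}(k+1)\sum_v x_v\ge(1-\eps)(k+1)\sum_v x_v .\qedhere
\]
\end{proof}

We have not been able to remove the dependence on $n$ from Theorem~\ref{thm:list}, so the problem of~\cite{BKNP22} remains open for graphs that are exponentially large in a power of their maximum degree. We expect the same answer there.

\begin{conjecture}
If $0<c<1$ and $G$ has maximum degree at most $\Delta$ and $\omega(G)\le\Delta^c$, then $\chi_\ell(G)\le(1+o(1))\Delta/\lceil1/c\rceil$.
\end{conjecture}

\subsection{Outline of the paper}

Sections~\ref{sec:basic}--\ref{sec:proof} prove Theorem~\ref{thm:main}. In Section~\ref{sec:basic} we define a random partial coloring that need not be proper. An edge lying in few triangles is never monochromatic. An edge lying in many triangles may be monochromatic, at the cost of a factor $q$ slightly smaller than $1/g_k(\Delta)$. In Section~\ref{sec:mono} we show that few edges are monochromatic: inside a neighborhood, the clique bound supplies enough nonadjacent pairs to outweigh them. In Section~\ref{sec:uncolored} we show that few vertices are uncolored. An uncolored vertex has many colors that appear on at most $k$ of its neighbors, and the cost $q^k$ of using such a color is outweighed by the number of choices. In Section~\ref{sec:proof} we combine these two facts and deduce Theorem~\ref{thm:frac}. Theorem~\ref{thm:list} is proved in Appendix~\ref{sec:list}.

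Random independent sets and random partial colorings were used for graphs without large cliques by Shearer~\cite{Sh95} and Molloy~\cite{M19}, and in~\cite{BKNP22,DKPS20}. Those arguments resample a single neighborhood in a proper configuration. The proof in~\cite{OAI26} instead maximizes an entropy-type function of vertex weights. Our measure is a repulsive lattice gas in the sense of Scott and Sokal~\cite{SS05}, and Section~\ref{sec:mono} can be viewed as an averaged form of Zykov's symmetrization~\cite{Z49}.

\section{Basic properties of a random partial coloring}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:uncolored}, fix $G$, $\Delta$, and $L$ as in Theorem~\ref{thm:main}, with $n\ge1$. Set
\begin{equation}\label{eq:params}
  t=\log\Delta,\qquad \omega=g_k(\Delta),\qquad R=t^{6k},\qquad q=\frac1{\omega t^{15k}} .
\end{equation}
Thus $\Delta=\omega^kt^{25k^2}$. As $\Delta$ is large, $t\ge\max\{100,12(k+1)\}$ and $q<1$. By discarding colors, we may assume that every list has size exactly
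\[
  Q=\left\lceil\left(1+\frac1t\right)\frac\Delta{k+1}\right\rceil\le\Delta-1 .
\]

For distinct vertices $x$ and $y$, let $\cod(x,y)=|N(x)\cap N(y)|$. Note that
\begin{equation}\label{eq:cod}
  \cod(x,y)\le\Delta\qquad\text{and}\qquad\sum_{y\ne x}\cod(x,y)\le\Delta^2 .
\end{equation}

\begin{definition}
An edge $xy$ is \emph{heavy} if $\cod(x,y)\ge\Delta/R$, and \emph{light} otherwise. A \emph{state} $\phi$ gives each vertex $v$ either a color from $L(v)$ or no color, in such a way that no light edge is monochromatic. (An edge is \emph{monochromatic} if both of its ends are colored and their colors agree.) For a state $\phi$,
\begin{itemize}
\item $u(\phi)$ is the number of uncolored vertices,
\item $m(\phi)$ is the number of monochromatic edges,
\item $n_{v,c}(\phi)$ is the number of neighbors of $v$ with color $c$, and
\item $s(\phi)=\frac1\Delta\sum\cod(x,y)$, where the sum is over the unordered pairs of distinct colored vertices with the same color.
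\end{itemize}
The \emph{weight} of $\phi$ is $w(\phi)=q^{m(\phi)}e^{-s(\phi)/R}$.
\end{definition}

Uncoloring vertices of a state yields a state of at least the same weight. By double counting,
\begin{equation}\label{eq:s}
  \sum_{v,c}\binom{n_{v,c}(\phi)}2=\Delta\,s(\phi).
\end{equation}
The factor $e^{-s(\phi)/R}$ is included only to control this sum.

Let $Z=\sum_\phi w(\phi)$, and let $X$ be the random state with $\Prb[X=\phi]=w(\phi)/Z$. We write $H$ for Shannon entropy, with natural logarithms. Directly from the definition,
\begin{equation}\label{eq:free}
  H(X)+\E\log w(X)=\log Z .
\end{equation}
The first lemma is the Gibbs variational principle, in the form that we need.

\begin{lemma}\label{lem:gibbs}
If $Y$ is a random state defined on the same probability space as $X$, then
\[
  H(Y\mid X)-H(X\mid Y)\le\E\log\frac{w(X)}{w(Y)} .
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the distribution of $Y$. By Jensen's inequality,
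\[
  H(Y)+\E\log w(Y)=\E\log\frac{w(Y)}{\pi(Y)}\le\log Z .
\]
Now subtract~\eqref{eq:free} and use $H(Y)-H(X)=H(Y\mid X)-H(X\mid Y)$.
\end{proof}

\begin{lemma}\label{lem:s}
We have $\E s(X)\le Rtn$.
\end{lemma}

\begin{proof}
The state with no colored vertex has weight $1$, so $\log Z\ge0$. There are at most $(Q+1)^n\le e^{tn}$ states, so $H(X)\le tn$. Hence~\eqref{eq:free} gives $0\le tn-\E s(X)/R$.
\end{proof}

\section{Averaging over neighborhoods}\label{sec:mono}

In this section we bound the number of monochromatic edges. This is the only place where the bound on the clique number of $G$ is used.

The Motzkin--Straus Theorem~\cite{MS65} states that if a graph $F$ has clique number at most $\omega$ and $\mu_x\ge0$ for each $x\in V(F)$, then
\[
  2\sum_{xy\in E(F)}\mu_x\mu_y\le\left(1-\frac1\omega\right)\Bigl(\sum_x\mu_x\Bigr)^2 .
\]
Expanding the square and rearranging, we obtain
\begin{equation}\label{eq:ms}
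  \sum_{xy\in E(F)}\mu_x\mu_y\le\omega\Biggl(\frac12\sum_x\mu_x^2+\sum_{xy\notin E(F)}\mu_x\mu_y\Biggr),
\end{equation}
where the last sum is over unordered pairs of distinct nonadjacent vertices.

Let $m_{v,c}(\phi)$ be the number of edges of $G[N(v)]$ with both ends colored $c$.

\begin{lemma}\label{lem:local}
For every vertex $v$ and color $c$,
\[
  \E m_{v,c}(X)\le q\omega\left(\frac12\,\E n_{v,c}(X)+2\,\E\binom{n_{v,c}(X)}2\right).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a state and $x$ a vertex. If $x$ is uncolored and giving it color $c$ produces a state $\phi'$, put $\mu_x(\phi)=w(\phi')/w(\phi)$. Otherwise put $\mu_x(\phi)=0$. Then $0\le\mu_x\le1$. Every state in which $x$ has color $c$ arises as $\phi'$ from exactly one state $\phi$, so
\begin{equation}\label{eq:one}
  \Prb[X(x)=c]=\E\mu_x(X).
\end{equation}
For distinct vertices $x$ and $y$, define
\[
  \theta_{xy}=e^{-\cod(x,y)/(R\Delta)}\cdot
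  \begin{cases}
    1&\text{if $x$ and $y$ are nonadjacent},\\
    q&\text{if $xy$ is a heavy edge},\\
    0&\text{if $xy$ is a light edge}.
  \end{cases}
\]
Suppose that $x$ and $y$ are uncolored in $\phi$. Giving both of them color $c$ produces a state exactly when $\theta_{xy}\mu_x(\phi)\mu_y(\phi)>0$, and it then multiplies the weight by this number. Therefore
\begin{equation}\label{eq:two}
  \Prb[X(x)=X(y)=c]=\theta_{xy}\,\E[\mu_x(X)\mu_y(X)].
\end{equation}
We have $\theta_{xy}\le q$ for adjacent pairs, and $\theta_{xy}\ge e^{-1/R}\ge1/2$ for nonadjacent pairs.

Apply~\eqref{eq:ms} to $F=G[N(v)]$ with the numbers $\mu_x(X)$, use $\mu_x^2\le\mu_x$, and take expectations. By~\eqref{eq:one} and~\eqref{eq:two},
\begin{align*}
  \E m_{v,c}(X)&\le q\,\E\sum_{xy\in E(F)}\mu_x(X)\mu_y(X)\\
  &\le q\omega\Biggl(\frac12\sum_{x\in N(v)}\Prb[X(x)=c]+2\sum_{xy\notin E(F)}\Prb[X(x)=X(y)=c]\Biggr).
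\end{align*}
The first sum equals $\E n_{v,c}(X)$, and the second is at most $\E\binom{n_{v,c}(X)}2$.
\end{proof}

A monochromatic edge is heavy, so it lies in many neighborhoods. Summing Lemma~\ref{lem:local} therefore gives the bound we want.

\begin{lemma}\label{lem:mono}
We have $\E m(X)\le n/t$.
\end{lemma}

\begin{proof}
Every state satisfies $\sum_{v,c}m_{v,c}\ge(\Delta/R)\,m$ and $\sum_{v,c}n_{v,c}\le\Delta n$. By Lemma~\ref{lem:local}, equation~\eqref{eq:s}, and Lemma~\ref{lem:s},
\[
  \frac\Delta R\,\E m(X)\le q\omega\left(\frac{\Delta n}2+2\Delta Rtn\right)\le3q\omega\Delta Rtn .
\]
By~\eqref{eq:params}, it follows that $\E m(X)\le3q\omega R^2tn=3t^{1-3k}n\le n/t$.
\end{proof}

\section{Recoloring around uncolored vertices}\label{sec:uncolored}

In this section we prove the following.

\begin{lemma}\label{lem:uncolored}
We have $\E u(X)\le n/t$.
\end{lemma}

We modify $X$ at random and apply Lemma~\ref{lem:gibbs}. The difficulty is that a color may be forbidden at an uncolored vertex by a light edge. To deal with this, we first uncolor a very small random set $T$, which lifts a small proportion of these restrictions. The ends of a light edge have few common neighbors, so the vertices released in this way seldom interfere with one another. As a result, the number of vertices we can color is much larger than $|T|$.

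Set
\[
  \eta=t^{-5}\qquad\text{and}\qquad p=\frac1{6\Delta},
\]
and note that $k\eta^{-k}\le R$ and $p\eta^{-k}\le1$.

\begin{definition}
Given $X$, a pair $a=(z,c)$ is \emph{good} if $z$ is uncolored, $c\in L(z)$, and $n_{z,c}(X)\le k$. Let $\mathcal A$ be the set of good pairs. For $a=(z,c)\in\mathcal A$, let $B_a$ be the set of vertices of color $c$ that are joined to $z$ by a light edge; thus $|B_a|\le k$. Distinct good pairs $(z,c)$ and $(z',c')$ \emph{conflict} if $z=z'$, or if $c=c'$ and $zz'\in E(G)$.
\end{definition}

At most $\Delta/(k+1)$ colors appear more than $k$ times in a given neighborhood. Hence
\begin{equation}\label{eq:good}
  |\mathcal A|\ge\left(Q-\frac\Delta{k+1}\right)u(X)\ge\frac{\Delta}{(k+1)t}\,u(X).
\end{equation}

Given $X$, construct $Y$ as follows, making all random choices independently.
\begin{enumerate}
\item Put each vertex into $T$ with probability $\eta$.
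\item Mark each $a\in\mathcal A$ with probability $p\eta^{-|B_a|}$. Call $a$ \emph{active} if it is marked and $B_a\subseteq T$.
\item Let $J$ be the set of active pairs that conflict with no active pair.
\item Starting from $X$, uncolor every vertex of $T$. Then give $z$ color $c$ for each $(z,c)\in J$.
\end{enumerate}
No two pairs of $J$ conflict. So every new monochromatic edge joins $z$, for some $(z,c)\in J$, to a vertex outside $T$ that has color $c$ in $X$. Such an edge is heavy, because $B_{(z,c)}\subseteq T$. Therefore $Y$ is a state, and
\begin{equation}\label{eq:mY}
  m(Y)\le m(X)+k|J| .
\end{equation}
Moreover, for distinct $a,a'\in\mathcal A$,
\begin{equation}\label{eq:active}
  \Prb[a\text{ active}\mid X]=p\qquad\text{and}\qquad
  \Prb[a,a'\text{ active}\mid X]=p^2\eta^{-|B_a\cap B_{a'}|}.
\end{equation}
Write $j=\E|J|/n$. The next three lemmas estimate $j$, the change in weight, and the change in entropy.

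\begin{lemma}\label{lem:J}
We have $jn\ge p\,\E|\mathcal A|/2$.
\end{lemma}

\begin{proof}
Condition on $X$, and fix $a=(z,c)\in\mathcal A$. At most $Q+\Delta\le2\Delta$ good pairs conflict with $a$. Suppose that $a'=(z',c')$ conflicts with $a$ and that some vertex $x$ lies in $B_a\cap B_{a'}$. Then $c'=c$, and $z'$ is a common neighbor of $z$ and $x$. Since $zx$ is light, there are at most $k\Delta/R$ such pairs $a'$ in all. By~\eqref{eq:active}, given that $a$ is active, the probability that it conflicts with an active pair is at most
\[
  2\Delta p+\frac{k\Delta}R\,p\eta^{-k}\le3\Delta p=\frac12 .
\]
Hence $a\in J$ with probability at least $p/2$.
\end{proof}

\begin{lemma}\label{lem:weight}
We have $\E\log\bigl(w(X)/w(Y)\bigr)\le n\bigl(kj\log(1/q)+j/3+\eta\bigr)$.
\end{lemma}

\begin{proof}
A pair of vertices that has the same color in $Y$ but not in $X$ contains one or two newly colored vertices. Hence
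\[
  s(Y)-s(X)\le\frac1\Delta\sum_{(z,c)\text{ active}}\ \sum_{x:X(x)=c}\cod(z,x)
  +\frac1\Delta\sum_{\substack{(z,c),(z',c)\text{ active}\\ z\ne z'}}\cod(z,z').
\]
Condition on $X$. By~\eqref{eq:cod} and~\eqref{eq:active}, the first term has expectation at most $p\Delta n=n/6$, and the second has expectation at most $|\mathcal A|p^2\eta^{-k}\Delta=p|\mathcal A|\eta^{-k}/6$. Averaging over $X$ and using Lemma~\ref{lem:J},
\[
  \frac{\E[s(Y)-s(X)]}R\le\frac n{6R}+\frac{jn\eta^{-k}}{3R}\le\eta n+\frac{jn}3 .
\]
Together with~\eqref{eq:mY}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $j>0$, then
\[
  H(Y\mid X)\ge jn\log(6\Delta\eta^k)\qquad\text{and}\qquad
  H(X\mid Y)\le jn\log(e/j)+\eta n(1+5\log t+t).
\]
\end{lemma}

\begin{proof}
The set $J$ is determined by $X$ and $Y$: it consists of the pairs $(z,Y(z))$ for which $z$ is uncolored in $X$ and colored in $Y$. Hence $H(Y\mid X)\ge H(J\mid X)\ge H(J\mid X,T)$. For any set $J_0$, the event $J=J_0$ requires every pair in $J_0$ to be marked, so
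\[
  \Prb[J=J_0\mid X,T]\le(p\eta^{-k})^{|J_0|}.
\]
It follows that $H(J\mid X,T)\ge\E|J|\cdot\log(\eta^k/p)$, which is the first inequality.

For the second, let $S$ be the set of vertices occurring in pairs of $J$, so $|S|=|J|$. For each vertex $v$, let $\rho_v$ record whether $v\in T$ and, if so, the value of $X$ at $v$ (a color or ``uncolored''). Then $X$ is determined by $Y$, $S$, and $(\rho_v)_{v\in V(G)}$. Indeed, $\rho$ gives $X$ on $T$, the vertices of $S$ are uncolored in $X$, and $X$ agrees with $Y$ elsewhere.

Let $h$ be the binary entropy function, which is concave and satisfies $h(x)\le x\log(e/x)$. By subadditivity of entropy, $H(S)\le nh(j)\le jn\log(e/j)$. Also,
\[
  H(\rho_v)\le h(\eta)+\eta\log(Q+1)\le\eta(1+5\log t+t).
\]
Adding these bounds gives the second inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uncolored}]
Suppose that $\E u(X)>n/t$. By Lemma~\ref{lem:J} and~\eqref{eq:good},
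\[
  j\ge\frac1{12(k+1)t^2}\ge t^{-3}.
\]
Substitute Lemmas~\ref{lem:weight} and~\ref{lem:entropy} into Lemma~\ref{lem:gibbs}, divide by $n$, and rearrange. This gives
\begin{equation}\label{eq:final}
  j\log\bigl(6e^{-4/3}j\Delta\eta^kq^k\bigr)\le\eta(2+5\log t+t)\le2t^{-4}.
\end{equation}
On the other hand, $6e^{-4/3}>1$, and by~\eqref{eq:params},
\[
  j\Delta\eta^kq^k\ge t^{-3}\cdot\omega^kt^{25k^2}\cdot t^{-5k}\cdot\omega^{-k}t^{-15k^2}=t^{10k^2-5k-3}\ge t^2 .
\]
So the left side of~\eqref{eq:final} is at least $j\ge t^{-3}>2t^{-4}$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:frac}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:mono} and~\ref{lem:uncolored}, some state $\phi$ satisfies $u(\phi)+m(\phi)\le2n/t$. Uncolor one end of each monochromatic edge of $\phi$. The resulting partial coloring is proper and leaves at most $2n/\log\Delta$ vertices uncolored.
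\end{proof}

For fractional coloring we need every vertex, and not just a typical one, to be colored with high probability. We obtain this by grouping vertices of comparable weight and coloring the groups in turn. This combines the shifting method of Hochbaum and Maass~\cite{HM85} with a stratification like that of~\cite{KP24b}.

\begin{lemma}\label{lem:every}
Let $\Delta$ be sufficiently large, and let $G$ have maximum degree at most $\Delta$ and $\omega(G)\le g_k(\Delta)$. If every vertex has a list of at least $(1+\eps)\Delta/(k+1)$ colors, then there is a random proper partial coloring from the lists in which each vertex is colored with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to show that for every $y:V(G)\to[0,\infty)$, some proper partial coloring leaves uncolored a set of $y$-weight at most $\eps M$, where $M=\sum_vy(v)$. We may delete the vertices of weight zero. Put
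\[
  W=\lceil4/\eps\rceil,\qquad \delta=\frac\eps{2(k+1)},\qquad K=\frac4{\eps\delta},
\]
and call $\lfloor\log_Ky(v)\rfloor$ the \emph{level} of $v$.

We discard two sets of vertices. First, choose a residue modulo $W$ such that the vertices whose level has that residue have total weight at most $\eps M/4$, and discard them. Second, discard the set $U$ of vertices $x$ that have more than $\delta\Delta$ neighbors of weight at least $Ky(x)$. By double counting,
\[
  \delta\Delta\sum_{x\in U}y(x)\le\sum_v\frac{\Delta\,y(v)}K,
\]
so $U$ has weight at most $\eps M/4$.

The discarded levels separate the remaining vertices into \emph{layers}, each spanning at most $W-1$ consecutive levels. Weights within a layer differ by a factor of at most $K^W$, and weights in different layers differ by a factor of more than $K$.

Color the layers in decreasing order of level. Before coloring a layer, remove from each of its lists the colors already used on neighbors. A vertex outside $U$ loses at most $\delta\Delta$ colors, so it keeps at least $(1+\eps/2)\Delta/(k+1)$. By Theorem~\ref{thm:main}, we can color all but a $2/\log\Delta$ proportion of the vertices of the layer. The uncolored vertices carry at most a $2K^W/\log\Delta\le\eps/2$ proportion of its weight. In total, the uncolored weight is at most $\eps M$.
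\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Apply Lemma~\ref{lem:every} with $\gamma=\eps/5$ in place of $\eps$, giving every vertex the same list of $Q=\lceil(1+\gamma)\Delta/(k+1)\rceil$ colors. Choose one of the $Q$ colors uniformly at random. The vertices of that color form an independent set that contains each vertex with probability at least $(1-\gamma)/Q$. Hence $\chi_f(G)\le Q/(1-\gamma)\le(1+\eps)\Delta/(k+1)$.
\end{proof}

\appendix
\section{Coloring every vertex}\label{sec:list}

The following proof uses the standard device of reserving colors for a final greedy step; see~\cite{MR02}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let every list have size $Q=\lfloor(1+\eps)\Delta/(k+1)\rfloor\ge(1+\eps/2)\Delta/(k+1)$. Choose $\gamma\in(0,1/2)$, depending only on $k$ and $\eps$, such that $\beta=3(k+1)\gamma$ satisfies
\[
  (1-\gamma)(1-\beta)(1+\eps/2)\ge(1+\gamma)^2 .
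\]
Put $N=\lceil\gamma^{-3}\log n\rceil$ and $D=(1+\gamma)\Delta/N$. Since $n>\Delta$ is large, $N\le(\log n)^2$ and $D\le n$. The hypothesis on $\omega(G)$ now gives
\[
  \frac\Delta N\ge\omega(G)^k(\log n)^{30k^2-2}\ge\omega(G)^k(\log n)^{25k^2}.
\]
In particular, $D$ is large and $\omega(G)\le g_k(D)$.

Assign each vertex to one of $N$ \emph{parts} uniformly at random. Reserve each color with probability $\beta$, and otherwise assign it to a uniformly random part. Make all these choices independently. As $\Delta/N\ge(\log n)^{25}$, Chernoff's bound and a union bound show that with positive probability
\begin{itemize}
\item every vertex has at most $D$ neighbors in each part,
\item every list has at least $(1-\gamma)(1-\beta)Q/N\ge(1+\gamma)D/(k+1)$ colors in each part, and
\item every list has more than $2\gamma\Delta$ reserved colors.
\end{itemize}
Fix such an outcome. Independently for each part, apply Lemma~\ref{lem:every}, with $D$ and $\gamma$ in place of $\Delta$ and $\eps$, to the vertices and colors of that part. Different parts use different colors, so the result is a proper partial coloring of $G$.

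The number of uncolored neighbors of a given vertex is a sum of $N$ independent random variables with values in $[0,D]$, and its mean is at most $\gamma\Delta$. By Hoeffding's inequality, it exceeds $2\gamma\Delta$ with probability at most
\[
  \exp\left(-\frac{2\gamma^2\Delta^2}{ND^2}\right)\le\exp\left(-\frac{\gamma^2N}2\right)\le n^{-1/(2\gamma)}<\frac1n .
\]
Hence in some outcome every vertex has at most $2\gamma\Delta$ uncolored neighbors. The uncolored vertices can then be colored greedily with reserved colors.
\end{proof}

\end{document}
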